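\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\uclim}{UC-lim}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{Infinite linear patterns in dense sets:\\ a new obstruction and two existence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Hern\'andez's conditions for a family of ordered linear configurations to appear in a shift of every set of positive upper Banach density are not sufficient once there are three variables. We attach to each family a system of group equations. Solvability in finite extensions of subgroups of $\Q^\times$ is necessary, and solvability in a free group is sufficient, even for some families with unboundedly many variables. We then prove that Hern\'andez's conditions do suffice if each variable after the second ranges over its own translate of the infinite set. This holds in every countable abelian group, with homomorphisms as coefficients, and it contains the multidimensional Szemer\'edi theorem.
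\end{abstract}

\section{Introduction}

Let $\psi(x_1,\dots,x_d)=w_1x_1+\dots+w_dx_d$ be an integer linear form, with partial sums $c_j=w_1+\dots+w_j$. For $B\subseteq\N$ put
\[
\psi(B)=\{\psi(b_1,\dots,b_d): b_1>\dots>b_d\text{ in }B\}.
\]
We call a family $\Psi$ of forms \emph{unavoidable} if for every $A\subseteq\N$ of positive upper Banach density there are $t\geq0$ and an infinite $B\subseteq\N$ with $\psi(B)\subseteq A-t$ for all $\psi\in\Psi$. The basic example is the density finite sums theorem of Kra, Moreira, Richter and Robertson, which extends their solution \cite{KMRR24} of a conjecture of Erd\H{o}s.

\begin{theo}[\cite{KMRR26}]\label{dfs}
For every $d$, the family $\{x_1,\ x_1+x_2,\ \dots,\ x_1+\dots+x_d\}$ is unavoidable.
\end{theo}

Call $\Psi$ \emph{admissible} if its forms have a common leading coefficient $w_1=k\in\N$ and none of their partial sums is zero. Hern\'andez showed that, for forms with positive leading coefficients, both requirements are necessary \cite[Examples 1.4 and 1.5]{Her}. His main theorem \cite[Theorems 1.2 and 1.3]{Her} asserts that every finite admissible family is unavoidable. Kousek \cite{Kou} had treated one form in two variables with positive coefficients. The assertion is true in two variables, but it fails in three.

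\begin{ex}\label{counter}
The admissible family $\{x_1,\ x_1-2x_2+2x_3\}$ is not unavoidable.

Fix an irrational $\alpha$ and put $Y(n)=\sum_{i=1}^n\lfloor i\alpha\rfloor$. Let $\|\cdot\|$ denote distance to $\Z$. The sets
\[
D_J=\{n\in\N:\|(n-j)\alpha\|\geq2^{-|j|-4}\text{ for all }|j|\leq J\}
\]
decrease and have density at least $5/8$. If $J(n)$ increases to infinity slowly enough, then $D=\{n:n\in D_{J(n)}\}$ has lower density at least $1/2$, and no limit point of $(n\alpha)_{n\in D}$ modulo $1$ lies in $\Z\alpha$. (This step is a variant of Straus's construction, see \cite{KMRR25}.) Let $A\subseteq D$ be a set of upper density at least $1/4$ on which $Y$ has constant parity.

Suppose that $t\geq0$, that $B$ is infinite, and that $t+b_1$ and $t+b_1-2b_2+2b_3$ lie in $A$ for all $b_1>b_2>b_3$ in $B$. After thinning $B$, the numbers $b\alpha$ converge modulo $2$ to a real number $z$. By the choice of $D$ we have $z\notin\Z+\Z\alpha$. Put $y_i=\lfloor z-i\alpha\rfloor$, so that $\lfloor -z+i\alpha\rfloor=-1-y_i$, and put
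\[
P(b)=\sum_{i=-t}^{2b-t-1}y_i,\qquad Q(b)=\sum_{i=t+1}^{2b+t}y_i.
\]
Thin $B$ again so that $P$ has constant parity on it. All congruences below are modulo $2$. For large $b\in B$ and $|i|\leq t$ we have $y_{2b+i}\equiv\lfloor-z-i\alpha\rfloor\equiv1+y_{-i}$, so
\[
P(b)+Q(b)\equiv\sum_{|i|\leq t}(y_i+y_{2b+i})\equiv2t+1\equiv1.
\]
Let $b_3$ be such an element. Take $b_2\in B$ large in terms of $b_3$, take $b_1\in B$ large in terms of $b_2$, and set $n=t+b_1-2b_2$. Then
\begin{align*}
Y(t+b_1)-Y(n)&=\sum_{j=0}^{2b_2-1}\lfloor(b_1+t-j)\alpha\rfloor\equiv P(b_2)\equiv P(b_3),\\
Y(n+2b_3)-Y(n)&=\sum_{j=1}^{2b_3}\lfloor(b_1-2b_2+t+j)\alpha\rfloor\equiv\sum_{j=1}^{2b_3}(1+y_{t+j})\equiv Q(b_3).
\end{align*}
Thus $Y$ has different parities at the elements $t+b_1$ and $n+2b_3$ of $A$, a contradiction.
\end{ex}

The gap in \cite{Her} lies in Proposition 5.1, which needs its exponents to be distinct. Where it is applied, the exponents are proportional to the numbers $r_j-1$, with
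\[
r_j=c_{j+1}/c_j\in\Q^\times\qquad(1\leq j<d).
\]
We call $r_1,\dots,r_{d-1}$ the \emph{ratios} of $\psi$. Repeated ratios turn out to impose equations in a group. Let $F$ be a group with identity $e$, and let $\pi:F\to\Q^\times$ be a homomorphism whose image contains all ratios of all forms in $\Psi$. We say that $\Psi$ is \emph{solvable in $(F,\pi)$} if one can assign to each ratio $r$ an element $g_r\in\pi^{-1}(r)$, with $g_1=e$, so that
\[
g(\psi):=g_{r_1}g_{r_2}\cdots g_{r_{d-1}}\qquad(\psi\in\Psi)
\]
depends only on the sum of the coefficients of $\psi$. For Example \ref{counter} the equation is $g_{-1}^2=e$.

\begin{theo}\label{main}
Let $\Psi$ be a finite admissible family.
\begin{enumerate}
\item[(i)] If $\Psi$ is solvable in some $(F,\pi)$ with $F$ free, then $\Psi$ is unavoidable.
\item[(ii)] If $\Psi$ is unavoidable, then it is solvable in every $(F,\pi)$ with $\ker\pi$ finite.
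\end{enumerate}
Part (i) also holds for infinite $\Psi$, with no bound on the number of variables, provided that the partial products $g_{r_1}\cdots g_{r_j}$ take only finitely many values.
\end{theo}

We do not know whether the conditions in (i) and (ii) are equivalent, so Theorem \ref{main} falls short of a classification of all unavoidable families. It settles the following cases.

\begin{cor}\label{cases}
Let $k,M\in\N$.
\begin{enumerate}
\item[(a)] A finite admissible family is unavoidable if each ratio other than $1$ comes from only one pair of values $(c_j,c_{j+1})$. This covers Theorem \ref{dfs} and all finite admissible families in two variables.
\item[(b)] The family of all admissible forms $kx_1+w_2x_2+\dots+w_dx_d$ with $|w_2|,\dots,|w_d|\leq M$ is unavoidable for every $d$ if and only if $M=1$.
\item[(c)] An admissible pair of distinct forms in three variables fails to be unavoidable exactly when the two ratio sequences are $(r,r)$ and $(-r,-r)$, or are $(r,r')$ and $(r',r)$ with $\langle r,r'\rangle\leq\Q^\times$ not cyclic. In particular $\{x_1+x_2+4x_3,\ x_1+2x_2+3x_3\}$ is not unavoidable.
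\item[(d)] The following holds if and only if $M\leq5$. For every $A\subseteq\N$ of positive upper Banach density there are $t\geq0$ and $h_1,h_2,\ldots\in\N$ such that
\[
t+a_1h_1+\dots+a_{n-1}h_{n-1}+h_n\in A\quad\text{for all }n\in\N\text{ and all }a_i\in\{1,\dots,M\}.
\]
\end{enumerate}
\end{cor}

In (d) a single shift serves sums of every length. In \cite{KMRR26,Her,HKR} the shift depends on the number of summands.

Our second theorem shows that the obstruction disappears when the later variables may be translated. Admissibility alone is then enough, and the integers can be replaced by any countable abelian group.

\begin{theo}\label{abelian}
Let $G$ and $H$ be countably infinite abelian groups and let $d\geq2$. Let $\Psi$ be a finite set of homomorphisms $\psi(x_1,\dots,x_d)=\psi_1(x_1)+\dots+\psi_d(x_d)$ from $H^d$ to $G$ such that
\begin{enumerate}
\item $\psi_1$ is the same homomorphism $\varphi$ for all $\psi\in\Psi$, and
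\item $(\psi_1+\dots+\psi_j)(H)$ has finite index in $G$ for all $\psi\in\Psi$ and $1\leq j\leq d$.
\end{enumerate}
Then for every $A\subseteq G$ of positive upper Banach density there are $t\in G$, $u_3,\dots,u_d\in H$ and distinct $b_1,b_2,\ldots\in H$ such that
\[
t+\psi(b_{i_1},\,b_{i_2},\,b_{i_3}+u_3,\,\dots,\,b_{i_d}+u_d)\in A\quad\text{for all }\psi\in\Psi\text{ and }i_1>\dots>i_d.
\]
The $b_n$ can be taken outside any given set of upper Banach density zero.
\end{theo}

Example \ref{counter} shows that $u_3$ cannot be omitted. In $\N$, for positive leading coefficients, both hypotheses remain necessary, because the constructions in \cite[Examples 1.4 and 1.5]{Her} adapt at once to forms with constant terms.

No translates are needed when $\Psi$ is a single form, since they can be absorbed into $t$, or when $d=2$. For example, let $M_1,\dots,M_l$ be integer $n\times n$ matrices with $\det(I+M_s)\neq0$. Then every subset of $\Z^n$ of positive upper Banach density contains an infinite configuration
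\[
\{t+b_j+M_sb_i:\ i<j,\ 1\leq s\leq l\}.
\]
Take $M_sb=b^{(1)}v_s$, where $b^{(1)}$ is the first coordinate of $b$ and $v_s\in\N^n$, and avoid the set $\{b^{(1)}=0\}$. This gives the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK}. It is not a new proof of that theorem, since multiple recurrence is one of our inputs.

The closest earlier results in abelian groups concern sums with all coefficients equal to one. Ackelsberg, Jamneshan and Shalom \cite{AJS} extended Theorem \ref{dfs} to groups with $[G:jG]<\infty$ for $j\leq d$, after the case $d=2$ in \cite{CM}. Their theorem and Theorem \ref{abelian} do not contain one another. Sumsets $B_1+\dots+B_d$ in arbitrary countable abelian groups were found in \cite{AJS} and by Li and Su \cite{LS}. Like the argument in \cite{LS}, our proof of Theorem \ref{abelian} proceeds level by level and avoids nilsystems.

Section \ref{prelim} collects the tools. Section \ref{progressive} builds a measure indexed by a free group and states its key property, Lemma \ref{key}. Section \ref{integers} proves Theorem \ref{main} and Corollary \ref{cases} assuming that lemma, and Section \ref{provingkey} proves it. Section \ref{groups} proves Theorem \ref{abelian} and is independent of Sections \ref{progressive}--\ref{provingkey}.

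\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $f$ be a bounded map from a countable abelian group $K$ to a Banach space. We write $\uclim_\kappa f(\kappa)=v$ if the averages of $f$ along every F\o lner sequence converge to $v$. Equivalently, for each $\varepsilon>0$ some finite convex combination of translates of $f$ is uniformly within $\varepsilon$ of $v$. So the existence and value of this limit are unaffected by composing $f$ with a surjective homomorphism onto $K$. If the limit exists on each coset of a subgroup of finite index, then it exists on $K$ and is the mean of these limits. We call $f$ \emph{null} if $\uclim|f|=0$.

A set has positive upper Banach density exactly when some invariant mean $m$ gives it positive mass. By the Krein--Milman theorem we may take $m$ extreme, so that it is an ergodic measure on the Stone--\v{C}ech compactification. We write $m_h$ for the mean in the variable $h$.

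Given $A\subseteq G$, let $X=\{0,1\}^G$ with the shift $(T^gx)(u)=x(u+g)$. Put $a=\one_A\in X$ and $E=\{x:x(0)=1\}$. Then $g\in A$ if and only if $T^ga\in E$. A \emph{box} in $X^I$ is a product of clopen sets. All measures are Radon probability measures, and test functions are real.

\subsection{Tools from ergodic theory}

\begin{theo}[Austin \cite{Aus}]\label{austin}
Let $R_1,\dots,R_j$ be commuting measure preserving actions of a countable abelian group on a probability space. For bounded $f_i$, the limit $\uclim_\kappa\prod_if_i\circ R_i^\kappa$ exists in $L^2$. If $f\geq0$ is bounded and not almost everywhere zero, then $\uclim_\kappa\int f\prod_if\circ R_i^\kappa>0$.
\end{theo}

Austin's averages involve products $T_1^\kappa\cdots T_i^\kappa$. The form above follows by taking $T_i^\kappa=R_i^\kappa R_{i-1}^{-\kappa}$, with $R_0$ trivial.

Let $\Nil\subseteq\ell^\infty(\Z)$ be the uniform closure of the sequences $n\mapsto f(S^ny)$, where $(Y,S)$ is a nilsystem, $y\in Y$ and $f\in C(Y)$. We identify this algebra with $C(Z)$, where $Z$ is a non-metrizable compactification of $\Z$. The following facts are standard; see \cite{HKbook} for background.

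Orbit closures in nilsystems are minimal, uniquely ergodic nilsystems. So $n\mapsto n+1$ extends to a homeomorphism $R$ of $Z$, and $(Z,R)$ is an inverse limit of minimal nilsystems with a unique invariant measure $m_Z$. If $\phi\in\Nil$ and $q\in\Z\setminus\{0\}$, then $\phi(qn)$ and $\one_{q\Z}(n)\phi(n/q)$ belong to $\Nil$. So multiplication by $q$ extends to a homeomorphism $\zeta\mapsto q\zeta$ of $Z$ onto a clopen set $qZ$. It carries $m_Z$ to $m_Z(\,\cdot\mid qZ)$, and the sets $R^j(qZ)$ with $0\leq j<|q|$ partition $Z$.

\begin{theo}[{\cite{HK05,BHK}, \cite[Section 5]{Lei15}}]\label{nilnull}
Let $(Y,\sigma,S)$ be an ergodic system, let $f_0,\dots,f_j$ be bounded, and let $\theta_0,\dots,\theta_j$ be distinct integers. The sequence $h\mapsto\int\prod_if_i\circ S^{\theta_ih}\,d\sigma$ is the sum of an element of $\Nil$ and a null sequence. It is null if some $f_i$ is orthogonal to every factor that is isomorphic to a nilsystem.
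\end{theo}

Both theorems apply to non-separable systems, by passing to a separable factor.

\section{The progressive measure}\label{progressive}

In this section $G=\Z$ and $A\subseteq\N$. Fix an extreme invariant mean $m$ on $\Z$ with $m(A)>0$. Extremality forces $m(\N)=1$. As in \cite{KMRR26,Her}, we look for a measure on a power of $X$ that lets us choose the elements of $B$ one at a time. The measures used there are relatively independent over a nilfactor. Ours has to be ergodic instead.

Let $V$ be a finite set and let $c\in(\Z\setminus\{0\})^V$. Put $T_c=\prod_{v\in V}T^{c_v}$. A \emph{$c$-model} is an ergodic invariant measure for $S_c=R\times T_c$ on $Z\times X^V$. Marginals of models on $Z\times X^I$, for $I\subseteq V$, are models. The formula
\[
\int\phi\otimes f\,d\mu=m_n\big(\phi(n)f(T^na)\big)
\]
defines a $1$-model $\mu$ on $Z\times X$.

For a $c$-model $\sigma$ and an integer $q\neq0$, let $\sigma^{(q)}$ be obtained by conditioning on $\zeta\in qZ$ and then dividing $\zeta$ by $q$. Thus
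\begin{equation}\label{rescale}
\E_{\sigma^{(q)}}(f\mid Z)(\zeta)=\E_\sigma(f\mid Z)(q\zeta)\qquad(f\in C(X^V)).
\end{equation}
The map $(\zeta,x)\mapsto(q\zeta,x)$ conjugates $S_{qc}$ to the restriction of $S_c^q$ to $qZ\times X^V$, and $R$ permutes the translates of $qZ$ cyclically. Hence $\sigma\mapsto\sigma^{(q)}$ is a bijection from $c$-models to $qc$-models.

Call a $c$-model $\sigma$ and a $c'$-model $\sigma'$ \emph{equivalent} if $qc=q'c'$ and $\sigma^{(q)}=\sigma'^{(q')}$ for some nonzero $q,q'$. Since $(\sigma^{(q)})^{(q')}=\sigma^{(qq')}$, this is an equivalence relation, and it passes to marginals. If $c$ and $c'$ are proportional, each $c$-model is equivalent to exactly one $c'$-model.

\begin{prop}\label{invariant}
Let $F$ be a free group, $\pi:F\to\Q^\times$ a homomorphism, and $V\subseteq F$ a finite set containing $e$. Let $c$ be a nonzero integer vector proportional to $(\pi(v))_{v\in V}$. There is a $c$-model whose marginal on each $v$ is $\mu^{(c_v)}$, and whose marginals on $I$ and $Ig$ are equivalent, under the relabelling $v\mapsto vg$, whenever $I,Ig\subseteq V$.
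\end{prop}

\begin{proof}
First, models on $V_1$ and $V_2$ that agree on $V_1\cap V_2$ have a common extension to a model on $V_1\cup V_2$. Indeed, the invariant measures with these two marginals form a compact convex set, which contains the relatively independent joining. This set is a face of the set of all invariant measures, because the marginals are ergodic. Any of its extreme points is therefore ergodic.

Consider the Cayley tree of $F$, with edges $\{v,vs\}$, where $s$ is a generator or the inverse of one. Enlarge $V$ to a finite subtree containing $Vg'$ for every initial segment $g'$ of every $g\in V^{-1}V$, and rescale $c$ so that it stays integral. By transitivity of equivalence, it suffices to treat a subtree $V$ and the elements $g=s$.

We induct on the subtree, starting from $\mu^{(c_e)}$ on $\{e\}$. Suppose that $\sigma$ has been built on $V$, and that we add a leaf $vs\notin V$ with $v\in V$. Let $I=\{u\in V:us\in V\}$. After relabelling, the marginal of $\sigma$ on $I\cup\{v\}$ is equivalent to a unique $c$-model on $Is\cup\{vs\}$. By the induction hypothesis this model agrees with $\sigma$ on $Is$. Take a common extension. It has the required property because $\{v,vs\}$ is the only new edge. The statement on single coordinates follows by taking $I=\{e\}$.
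\end{proof}

Now let $\Psi$ and $(g_r)$ be as in Theorem \ref{main}(i). Let $V$ be the finite set of partial products, including $e$, and let $V_0=\{g(\psi):\psi\in\Psi\}$. Solvability says that $\pi$ is injective on $V_0$. Only finitely many ratios occur, since they lie in $\pi(V^{-1}V)$.

Choose $N,L\in\N$ so that all $c_v:=Nk\pi(v)$ are integers and $Lr$ is an integer for every ratio $r$. Let $\sigma$ be given by Proposition \ref{invariant}, and let $\tau$ be the marginal of $\sigma^{(L)}$ on $X^V$. For a box $U=\prod_vU_v$ and $h\in\Z$, define a box $U[h]\subseteq U$ by
\[
U[h]_v=U_v\cap\bigcap_{r:\ vg_r\in V}T^{-L(r-1)c_vh}U_{vg_r}.
\]

\begin{lemma}\label{key}
The measure $\tau$ has the following properties.
\begin{enumerate}
\item[(a)] There is $t\geq0$ with $\tau\{x:T^tx_v\in E\text{ for all }v\in V_0\}>0$.
\item[(b)] If $U$ is a box with $\tau(U)>0$, then there are arbitrarily large $h\in\N$ with $T^{Lc_eh}a\in U_e$ and $\tau(U[h])>0$.
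\end{enumerate}
\end{lemma}

\section{The main result in the integers}\label{integers}

\begin{proof}[Proof of Theorem \ref{main}(i), assuming Lemma \ref{key}]
Let $U^0$ be the box in Lemma \ref{key}(a). Use part (b) to choose $h_1<h_2<\cdots$ so that $T^{Lc_eh_n}a\in U^{n-1}_e$ and $U^n:=U^{n-1}[h_n]$ has positive measure. Put $b_n=LNh_n$.

Fix $\psi\in\Psi$, and let $v_1=e$ and $v_{j+1}=v_jg_{r_j}$. Then $Lc_eh_n=w_1b_n$ and $L(r_j-1)c_{v_j}h_n=w_{j+1}b_n$. Hence
\[
T^{w_1b_n}a\in U^{n-1}_{v_1}\qquad\text{and}\qquad T^{w_{j+1}b_n}U^n_{v_j}\subseteq U^{n-1}_{v_{j+1}}.
\]
The boxes decrease, so for $i_1>\dots>i_d$ these inclusions can be chained. They give $T^{\psi(b_{i_1},\dots,b_{i_d})}a\in U^0_{v_d}=T^{-t}E$, as required.
\end{proof}

For the converse we use a finite extension of a rotation to which the dilations lift only through $F$. Example \ref{counter} corresponds to a time reversal whose square is not the identity, a phenomenon studied in \cite{GJLR}.

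\begin{proof}[Proof of Theorem \ref{main}(ii)]
Padding with zero coefficients, we may assume that all forms have $d$ variables.

\emph{A cocycle.} Let $\Sigma$ be the dual group of the discrete group $\Q$. It is compact, metrizable and a $\Q$-vector space. Choose $\alpha\in\Sigma$ with $\Z\alpha$ dense. Let $\Gamma$ be the group of maps $p\mapsto\lambda p+q\alpha$ with $\lambda\in\pi(F)$ and $q\in\Q$. It is countable and solvable, preserves Haar measure, and acts freely outside $\Q\alpha$.

By the Ornstein--Weiss theorem \cite{OW}, there is an invariant conull Borel set $\Sigma_0\subseteq\Sigma\setminus\Q\alpha$ on which the $\Gamma$-orbits are the orbits of one aperiodic Borel automorphism $J$. Choose measurably an element $\rho(Jp,p)\in F$ that lifts the linear part of the element of $\Gamma$ taking $p$ to $Jp$. Multiplying along $J$-orbits defines $\rho(p',p)$ for all $p,p'$ in the same orbit, with
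\[
\rho(p'',p')\rho(p',p)=\rho(p'',p),\qquad\pi\big(\rho(\lambda p+q\alpha,p)\big)=\lambda.
\]
By Lusin's theorem there is a compact set $C\subseteq\Sigma_0$, of measure greater than $1/2$, on which each of the countably many functions $p\mapsto\rho(\gamma p,p)$, $\gamma\in\Gamma$, is locally constant.

\emph{The set $A$.} By the ergodic theorem we can choose $p_l\to0$ in $\Sigma_0$ and integers $N_{l+1}>3N_l$ so that $p_l+n\alpha\in C$ for at least half of the $n\in[N_l,2N_l)$. Among these $n$, let $A_l$ consist of those for which $\rho(p_l+n\alpha,p_l)\in\ker\pi$ takes one fixed most frequent value. Since $\ker\pi$ is finite, $A=\bigcup_lA_l$ has positive upper density. So there are $t$ and $B=\{b_1<b_2<\cdots\}$ with $\psi(B)\subseteq A-t$ for all $\psi\in\Psi$. We may assume that $kb_n\alpha\to z\in\Sigma$.

Fix $i_2>\dots>i_d$. For $\psi\in\Psi$ and $1\leq j\leq d$ put
\[
P_{\psi,j}=\frac{c_j}{k}\,z+\Big(t+\sum_{s>j}w_sb_{i_s}\Big)\alpha.
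\]
As $i_1\to\infty$, the integers $n_\psi=t+\psi(b_{i_1},\dots,b_{i_d})$ have constant differences. They therefore eventually lie in a common $A_l$, with $l\to\infty$. Then $p_l+n_\psi\alpha\to P_{\psi,1}$ inside $C$, and $\rho(p_l+n_{\psi'}\alpha,\,p_l+n_\psi\alpha)=e$. Hence
\begin{equation}\label{same}
P_{\psi,1}\in C\quad\text{and}\quad\rho(P_{\psi',1},P_{\psi,1})=e\qquad(\psi,\psi'\in\Psi).
\end{equation}
In particular $z\in\Sigma_0$. Write $\beta(p)=\rho(p,z)$ for $p\in\Gamma z$.

\emph{The elements $g_r$.} For each ratio $r$ put $z_n^r=z+(r-1)kb_n\alpha$, so that $z^r_n\to rz$. We have
\begin{equation}\label{step}
P_{\psi,j}=\gamma\big(z^{r_j}_{i_{j+1}}\big),\quad P_{\psi,j+1}=\gamma(r_jz),\quad\text{where }\gamma(p)=\frac{c_j}{k}\,p+\Big(t+\sum_{s>j+1}w_sb_{i_s}\Big)\alpha.
\end{equation}
Here $\gamma\in\Gamma$ does not depend on $i_{j+1}$. Letting $i_2,i_3,\dots$ tend to infinity in turn shows that every $P_{\psi,j}$ lies in $C$. So for each ratio $r$, some element of $\Gamma$ maps $rz$ and a tail of $(z_n^r)$ into $C$. Local constancy and the cocycle identity now give, for every $\gamma\in\Gamma$ and all large $n$,
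\[
\rho(\gamma z_n^r,z_n^r)=\rho(\gamma(rz),rz),\quad\text{that is,}\quad\beta(\gamma z_n^r)^{-1}\beta(\gamma(rz))=\beta(z_n^r)^{-1}\beta(rz).
\]
The last element does not depend on $\gamma$ and lies in the finite set $\pi^{-1}(r)$. After thinning $B$ it is a constant $g_r$. Clearly $g_1=e$.

Choose $i_d,i_{d-1},\dots,i_2$ in this order, each large in terms of those already chosen. By \eqref{step} we get $\beta(P_{\psi,j+1})=\beta(P_{\psi,j})g_{r_j}$, and so
\[
g(\psi)=\beta(P_{\psi,1})^{-1}\beta(P_{\psi,d}).
\]
The first factor is independent of $\psi$ by \eqref{same}, and the second depends only on $c_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
(a) Take the free group on symbols $y_c$, one for each partial sum $c$, with $\pi(y_c)=c$. For consecutive partial sums $c,c'$ put $g_{c'/c}=y_c^{-1}y_{c'}$. This is well defined by hypothesis, and $g(\psi)=y_k^{-1}y_{c_d}$.

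(b) If $M=1$, all partial sums are positive and the ratio $1\pm1/c$ determines $c$, so (a) applies. If $M\geq2$, the forms with partial sums $k,k-1,\dots,1,1,1$ and $k,k-1,\dots,1,-1,1$ impose $g_{-1}^2=e$. Take $F=\{\pm1,\pm i\}\times\Q_{>0}$ and $\pi(\omega,q)=\omega^2q$. Every lift of $r$ satisfies $g_r^2=(\operatorname{sgn}r,r^2)$, so there is no solution.

(c) Let the ratio sequences be $(p,q)\neq(p',q')$. There is no equation unless $pq=p'q'$. In that case $p\neq p'$ and $q\neq q'$, and the equation is $g_pg_q=g_{p'}g_{q'}$. If some ratio other than $1$ occurs only once, solve for it in the free group on the remaining ratios other than $1$. Otherwise the sequences are $(r,r),(-r,-r)$ or $(r,r'),(r',r)$.

The first case has no solution in the group used in (b). In the second case the lifts must commute. If $\langle r,r'\rangle$ is cyclic, take $F=\Z$. If not, its quotient by squares is $(\Z/2\Z)^2$. Pulling back the quaternion group along this quotient gives an extension with kernel of order $2$ in which lifts of $r$ and $r'$ never commute. The displayed pair has ratios $(2,3)$ and $(3,2)$.

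(d) Under the substitution $b_n=h_1+\dots+h_n$, the statement says that the family of all forms with $k=1$ and partial sums in $\{1,\dots,M\}$ is unavoidable. For $M\geq6$ this family contains the pair in (c). For $M\leq5$, let $y_2,y_3,y_5$ be free generators, put $y_1=e$ and $y_4=y_2^2$, and define $g_{c'/c}$ as in (a). This is well defined because the only coincidences among ratios other than $1$ are $2/1=4/2$ and its inverse. The partial products take at most five values, so Theorem \ref{main}(i) applies.
\end{proof}

\section{Proving Lemma \ref{key}}\label{provingkey}

Ergodicity of models is used through the following fact.

\begin{lemma}\label{inside}
Every nilsystem factor of a model is measurable with respect to $Z$.
\end{lemma}

\begin{proof}
A nilsystem factor $(Y,S)$ gives an ergodic measure $\kappa$ on $Z\times Y$. For each topological nilsystem factor $Z'$ of $Z$, the image of $\kappa$ in the nilsystem $Z'\times Y$ is ergodic, so its support is minimal. Passing to the inverse limit, $\supp\kappa$ is minimal. It projects onto $Z$, so it is the orbit closure of a point $(0,y)$. By the definition of $Z$, the map $n\mapsto S^ny$ extends continuously to $Z$, and this orbit closure is the graph of the extension.
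\end{proof}

Let $\ell_i:\Z^2\to\Z$ be finitely many nonzero linear forms. For $\phi_i\in\Nil$ the limit
\[
\Av_{s,h}\prod_i\phi_i(\ell_i(s,h)):=\uclim_{(s,h)\in\Z^2}\prod_i\phi_i(\ell_i(s,h))
\]
exists \cite{Lei05}, and it equals the iterated limit. For each $i$ it is bounded by a constant times $\|\phi_i\|_{L^1(m_Z)}\prod_{j\neq i}\|\phi_j\|_\infty$. We extend it to $\phi_i\in L^\infty(m_Z)$ by bounded approximation in $L^1$, keeping the same notation. The next lemma is the step at which \cite{KMRR26,Her} use Szemer\'edi's theorem.

\begin{lemma}\label{positive}
Let $0\leq\phi_i\leq1$, and let $\xi\in\Z^2$ be such that all $n_i=\ell_i(\xi)$ are nonzero. If $\phi(\zeta)=\prod_i\phi_i(n_i\zeta)$ is not almost everywhere zero, then $\Av_{s,h}\prod_i\phi_i(\ell_i(s,h))>0$.
\end{lemma}

\begin{proof}
Choose $\xi'\in\Z^2$ independent of $\xi$ with $\ell_i(\xi')=n_iq_i$ and $q_i\in\Z$. Let $M$ be the index of $\Z\xi+\Z\xi'$. On this lattice $\ell_i(s\xi+u\xi')=n_i(s+q_iu)$, so
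\[
\Av_{s,h}\prod_i\phi_i(\ell_i(s,h))\geq\frac1M\uclim_u\int\prod_i\phi_i(n_iR^{q_iu}\zeta)\,dm_Z(\zeta).
\]
This holds first for continuous $\phi_i$, and then in general by approximation. The integrand is at least $\prod_i\phi(R^{q_iu}\zeta)$, so the right side is positive by Theorem \ref{austin}.
\end{proof}

For $q\in\N$ define an invariant mean by $m^{(q)}(u)=q\,m_n(\one_{q\Z}(n)u(n/q))$. It gives mass $1$ to $\N$.

\begin{lemma}\label{count}
Let $\theta_0=0,\theta_1,\dots,\theta_j$ be distinct integers, $f\in C(X)$ and $f_0,\dots,f_j\in C(X^V)$. Put $\hat f=\E_\mu(f\mid Z)$ and $\hat f_i=\E_\sigma(f_i\mid Z)$. Then for every $q\in\N$,
\[
m^{(q)}_h\Big(f(T^{qh}a)\int\prod_if_i\circ T_c^{\theta_ih}\,d\tau\Big)=\Av_{s,h}\ \hat f(qh)\prod_i\hat f_i(Ls+\theta_ih).
\]
\end{lemma}

\begin{proof}
The integral equals $L\int\one_{LZ}\prod_if_i\circ S_c^{\theta_ih}\,d\sigma$. By Lemma \ref{inside} and Theorem \ref{nilnull}, replacing each $f_i$ by $\hat f_i$ changes it by a null sequence. The result is
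\[
J(h)=\int\prod_i\hat f_i\big(R^{\theta_ih}(L\zeta)\big)\,dm_Z(\zeta),
\]
and $J$ differs by a null sequence from some $J_0\in\Nil$. By the definition of $\mu$, the left side of the claimed identity is therefore $\int\hat f(q\zeta)J_0(\zeta)\,dm_Z(\zeta)$.

If $\hat f$ is replaced by a continuous $\phi$, this integral becomes $\uclim_h\phi(qh)J(h)$. If each $\hat f_i$ is then replaced by a continuous $\phi_i$, it becomes $\Av_{s,h}\phi(qh)\prod_i\phi_i(Ls+\theta_ih)$. Both errors tend to zero under bounded approximation in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(a) Let $Q=\prod_{v\in V_0}|c_v|$. Choose $t_0\geq0$ with $m(Q\Z\cap(A-t_0))>0$, and let $\phi=\E_\mu(\one_E\circ T^{t_0}\mid Z)$. Then $\phi(Q\zeta)$ is not almost everywhere zero. For $v\in V_0$ put $f_v(x)=\one_E(T^{t_0}x_v)$ and $\theta_v=Q/c_v$. The $\theta_v$ are nonzero, and they are distinct because $\pi$ is injective on $V_0$. By Proposition \ref{invariant} and \eqref{rescale}, $\hat f_v(\theta_v\zeta)=\phi(Q\zeta)$.

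Apply Lemma \ref{count} with $q=1$ and $f=f_0=1$, and then Lemma \ref{positive} to the functions $\hat f_v$ with $\xi=(0,1)$. We obtain $h\in\N$ with
\[
\int\prod_{v\in V_0}\one_E(T^{t_0+Qh}x_v)\,d\tau>0.
\]
Take $t=t_0+Qh$.

(b) We collect all steps with the same ratio into a single function. For each ratio $r\neq1$ put
\[
I_r=\{v\in V:vg_r\in V\},\qquad f_r(x)=\prod_{v\in I_r}\one_{U_{vg_r}}(x_v),\qquad\theta_r=L(r-1).
\]
The $\theta_r$ are distinct and nonzero. Let $f_0=\one_U$, $f=\one_{U_e}$ and $q=Lc_e$. By Lemma \ref{count},
\begin{equation}\label{meanstep}
m^{(q)}_h\big(\one_{U_e}(T^{qh}a)\,\tau(U[h])\big)=\Av_{s,h}\ \hat f(qh)\hat f_0(Ls)\prod_{r\neq1}\hat f_r\big(Ls+L(r-1)h\big).
\end{equation}
The marginals of $\sigma$ on $I_r$ and $I_rg_r$ are equivalent, and $Lr\,c_v=Lc_{vg_r}$. So \eqref{rescale} gives
\[
\hat f_r(Lr\zeta)=\E_\sigma\Big(\prod_{v\in I_r}\one_{U_{vg_r}}(x_{vg_r})\,\Big|\,Z\Big)(L\zeta)\geq\hat f_0(L\zeta).
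\]
Likewise $\hat f(q\zeta)=\E_\sigma(\one_{U_e}(x_e)\mid Z)(L\zeta)\geq\hat f_0(L\zeta)$. Finally $\int\hat f_0(L\zeta)\,dm_Z=\tau(U)>0$. By Lemma \ref{positive} with $\xi=(1,1)$, the quantity \eqref{meanstep} is positive. This proves (b).
\end{proof}

\section{The main result in abelian groups}\label{groups}

We now prove Theorem \ref{abelian}. Since $\varphi(H)$ has finite index, we may translate $A$ so that $\varphi^{-1}(A)$ has positive upper Banach density. Fix an extreme invariant mean $m$ on $H$ with $m(\varphi^{-1}(A))>0$.

For a finite set $I$, a countable abelian group $K$ and $L\in\Hom(K,G)^I$, let $T_L^\kappa x=(T^{L_i(\kappa)}x_i)_{i\in I}$. A measure on $X^I$ is \emph{$c$-regular} if it is $T_c$-invariant, where $c\in\Hom(H,G)^I$ and every $c_i(H)$ has finite index. We first show that typical points of a regular measure behave well under $T_L$, although $T_L$ need not preserve the measure.

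\begin{lemma}\label{orbit}
Let $\sigma$ be $c$-regular and let $L\in\Hom(K,G)^I$. There is a measurable family of measures $\nu_x$ on $X^I$ such that $\uclim_\kappa f(T_L^\kappa x)=\nu_x(f)$ in $L^2(\sigma)$ for all $f\in C(X^I)$. For almost every $x$, the measure $\nu_x$ is $T_L$-invariant and ergodic, $\nu_{T_c^sx}=T_c^s\nu_x$ for all $s\in H$, and $x\in\supp\nu_x$.
\end{lemma}

We call $\nu_x$ the \emph{orbit measure} of $x$. We put $\Av_L\sigma=\int\nu_x\,d\sigma$, which is the weak limit of the averages of $T_L^\kappa\sigma$.

\begin{proof}
The group $\tilde K=\{(\kappa,(s_i))\in K\times H^I:L_i(\kappa)=c_i(s_i)\text{ for all }i\}$ projects onto a subgroup of finite index in $K$. On $\tilde K$, a product $f=\bigotimes_if_i$ satisfies
\[
f(T_L^\kappa x)=\prod_if_i\big((T_c^{s_i}x)_i\big).
\]
So Theorem \ref{austin} gives convergence on that subgroup. Applied to translates of $f$, it gives convergence on every coset. The limit extends to a positive unital linear map on $C(X^I)$, and this defines $\nu_x$. Invariance and equivariance are immediate.

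Let $f_N$ be the average of $f\circ T_L^\kappa$ over the $N$th set of a F\o lner sequence. Then
\[
\iint|f_N-\nu_x(f)|^2\,d\nu_x\,d\sigma(x)\leq\sup_\kappa\int|f_N(T_L^\kappa x)-\nu_x(f)|^2\,d\sigma(x)\longrightarrow0,
\]
because translating the sets of a F\o lner sequence gives a F\o lner sequence. By the mean ergodic theorem, almost every $\nu_x$ is ergodic.

Finally, let $U$ be a box and let $U'=\{x\in U:\nu_x(U)=0\}$. On $\tilde K$ we have $U'\cap\bigcap_iT_c^{-s_i}U'\subseteq U'\cap T_L^{-\kappa}U$. If $\sigma(U')>0$, Theorem \ref{austin} gives $\int_{U'}\nu_x(U)\,d\sigma>0$, which is absurd. The boxes form a countable base, so $x\in\supp\nu_x$ almost surely.
\end{proof}

The next lemma adds one coordinate to a regular measure while prescribing its average. It takes the place of structure theory.

\begin{lemma}\label{lift}
Let $c,L\in\Hom(H,G)^{I\cup\{*\}}$, where all $c_i(H)$ have finite index, and let $\sigma$ be $c$-regular on $X^I$. Let $\Omega$ be a measure on $X^I\times X$ that is invariant under $T_c$ and $T_L$ and has first marginal $\Av_L\sigma$. Then there is a $c$-regular measure $\tilde\sigma$ on $X^I\times X$ with first marginal $\sigma$ and $\Av_L\tilde\sigma=\Omega$.
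\end{lemma}

\begin{proof}
Let $K=\{(s,h)\in H^2:c_*(s)+L_*(h)=0\}$ act by $T_c^sT_L^h$. This action fixes the last coordinate. The second projection of $K$ is the subgroup $H'=L_*^{-1}(c_*(H))$, which has finite index. For a $c$-regular measure, averaging over $K$ is the same as averaging $T_L^h$ over $h\in H'$.

Let $\nu_x$ be the orbit measures of $\sigma$ for the action of $K$, and put $\Lambda'=\int\nu_x\,d\sigma$. Then $\Lambda=\Av_L\sigma$ is the mean of the measures $T_L^h\Lambda'$ over $h\in H/H'$. In particular $\Lambda'\ll\Lambda$.

Disintegrate $\Omega=\int\delta_y\otimes\omega_y\,d\Lambda(y)$. On an invariant conull set, $y\mapsto\omega_y$ is equivariant for $T_c$ and $T_L$, so it is $K$-invariant. For $\sigma$-almost every $x$, ergodicity of $\nu_x$ shows that $\omega_y$ is $\nu_x$-almost everywhere equal to a single measure $\eta_x$. Define
\[
\tilde\sigma=\int\delta_x\otimes\eta_x\,d\sigma(x).
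\]
This measure is $T_c$-invariant, by equivariance of $\nu_x$ and $\omega_y$. Its average over $K$ is
\[
\int\nu_x\otimes\eta_x\,d\sigma(x)=\int\delta_y\otimes\omega_y\,d\Lambda'(y).
\]
Taking the mean of the translates of this measure over $H/H'$ gives $\Av_L\tilde\sigma=\Omega$.
\end{proof}

The point $a$ enters through the following lemma.

\begin{lemma}\label{weighted}
Let $\sigma$ be regular on $X^I$ and let $L\in\Hom(H,G)^I$. There is a measurable family of measures $\lambda_x$ on $X\times X^I$ with
\begin{equation}\label{lambda}
\int g(x)\lambda_x(f)\,d\sigma(x)=m_h\int g(x)f(T^{\varphi(h)}a,T_L^hx)\,d\sigma(x)
\end{equation}
for all continuous $f$ and all $g\in L^2(\sigma)$. Almost every $\lambda_x$ is invariant and ergodic for $T_{(\varphi,L)}$.
\end{lemma}

\begin{proof}
Formula \eqref{lambda} defines a positive, unital, invariant linear map from continuous functions to $L^\infty(\sigma)$. This gives the family and its invariance.

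For ergodicity it suffices to consider $f=f'\otimes f''$ with $|f'|,|f''|\leq1$. Let $f_N$ be the ergodic averages of $f$ along a F\o lner sequence. Put $F_{N,h}(x)=f_N(T^{\varphi(h)}a,T_L^hx)$ and $\bar F(x)=\lambda_x(f)$. Expanding the square in \eqref{lambda} gives
\[
\iint|f_N-\lambda_x(f)|^2\,d\lambda_x\,d\sigma(x)=m_h\|F_{N,h}-\bar F\|_2^2,
\]
and we must show that this tends to zero.

By Lemma \ref{orbit} for $\sigma\times\sigma$, the limit $\Xi=\uclim_h(f''\circ T_L^h)\otimes(f''\circ T_L^h)$ exists in $L^2(\sigma\times\sigma)$. By the Cauchy--Schwarz inequality,
\[
|\langle F_{N,h},g\rangle|^2\leq\langle\Xi,g\otimes g\rangle+o_{N\to\infty}(1),
\]
uniformly in $h$ and in unit vectors $g$. Choose a finite-dimensional space $\mathcal V\subseteq L^2(\sigma)$ such that $\Xi$ is within $\varepsilon^2$ of $\mathcal V\otimes\mathcal V$. Testing against $g\perp\mathcal V$ shows that, for large $N$, every $F_{N,h}$ is within $2\varepsilon$ of $\mathcal V$. So is $\bar F$, which is their weak mean in $h$.

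For each $g\in\mathcal V$, the mean ergodic theorem for the extreme mean $m$ gives $m_h|\langle F_{N,h}-\bar F,g\rangle|^2\to0$. Hence $\limsup_Nm_h\|F_{N,h}-\bar F\|_2^2\leq16\varepsilon^2$.
\end{proof}

Let $\W_j$ be the set of words $w=(\psi_1,\dots,\psi_i)$ with $\psi\in\Psi$ and $1\leq i\leq j$. Write $c_w$ for the sum of the letters of $w$, $\ell_w$ for its last letter, and $w^-$ for the word with that letter deleted. We use the convention $x_\emptyset=a$, and we write $x|_j$ for the restriction of $x$ to $\W_j$. For $x\in X^{\W_{j-1}}$ and $h\in H$ put
\[
P_h(x)=\big(T^{\ell_w(h)}x_{w^-}\big)_{w\in\W_j}\in X^{\W_j}.
\]
Given a $c$-regular measure $\sigma_{j-1}$ on $X^{\W_{j-1}}$, the law of $(x_{w^-})_{w\in\W_j\setminus\W_1}$ is also regular. So Lemma \ref{weighted} gives $T_\ell$-ergodic measures $\lambda_x$ on $X^{\W_j}$ with
\begin{equation}\label{lambdatree}
\int g(x)\lambda_x(f)\,d\sigma_{j-1}(x)=m_h\int g(x)f(P_h(x))\,d\sigma_{j-1}(x).
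\end{equation}
For $j=1$ the space $X^{\W_0}$ is a point, and $\lambda$ is the law of $T^{\varphi(h)}a$ under $m$.

\begin{prop}\label{tree}
There are $c$-regular measures $\sigma_j$ on $X^{\W_j}$, for $1\leq j\leq d$, each projecting onto the previous one, whose $T_\ell$-orbit measures satisfy $\nu_x=\lambda_{x|_{j-1}}$ for $\sigma_j$-almost every $x$. Moreover $\sigma_1(E)>0$.
\end{prop}

\begin{proof}
Take $\sigma_1=\lambda$. It is ergodic, and $\sigma_1(E)=m(\varphi^{-1}(A))>0$. Given $\sigma_j$, consider
\[
\Omega=\int\delta_x\otimes\lambda_x\,d\sigma_j(x)\quad\text{on }X^{\W_j}\times X^{\W_{j+1}}.
\]
It is invariant under $T_L$ with $L=(0,\ell)$. It is invariant under $T_{(c,c)}$, because $P_{h+s}(T_c^sx)=T_c^sP_h(x)$.

The projection of $\lambda_x$ to $X^{\W_j}$ is $\lambda_{x|_{j-1}}=\nu_x$. So the marginal of $\Omega$ on $X^{\W_j}\times X^{\W_j}$ is $\Av_L$ of the law of $(x,x)$ under $\sigma_j$. Starting from this diagonal measure, apply Lemma \ref{lift} once for each word of length $j+1$. The result is the law of $(x|_j,x)$ under a $c$-regular measure $\sigma_{j+1}$ that extends $\sigma_j$, and
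\[
\int\delta_{x|_j}\otimes\nu_x\,d\sigma_{j+1}(x)=\Omega.
\]
Thus $\lambda_y$ is the conditional average of the invariant measures $\nu_x$ given $x|_j=y$. Since $\lambda_y$ is ergodic, almost all of them are equal to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
For $w=(\psi_1,\dots,\psi_j)$ write $w(u)=\psi_1(u_1)+\dots+\psi_j(u_j)$. We first choose $u_1=0,u_2,\dots,u_d\in H$ so that the boxes
\[
D_j=\{x\in X^{\W_j}:T^{w(u)}x_w\in E\text{ for all }w\text{ of length }j\}
\]
satisfy $\sigma_j(D_j)>0$. This holds for $j=1$. Suppose that it holds for $j$, and let
\[
D'=\{y\in X^{\W_{j+1}}:T^{w^-(u)}y_w\in E\text{ for all }w\text{ of length }j+1\}.
\]
If $x\in D_j$, then the point $(x_{w^-})_{|w|=j+1}$ satisfies the open conditions defining $D'$. By Lemma \ref{orbit}, this point almost surely lies in the support of its own $T_\ell$-orbit measure. By \eqref{lambdatree}, that orbit measure is a marginal of $\lambda_x$. Hence
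\[
(\Av_\ell\sigma_{j+1})(D')=\int\lambda_x(D')\,d\sigma_j(x)>0.
\]
So $D_{j+1}=T_\ell^{-u_{j+1}}D'$ has positive measure for some $u_{j+1}$.

Let $N\subseteq H$ have upper Banach density zero. Let $U$ be a box and let $N'$ be the union of $N$ and a finite set. By \eqref{lambdatree}, $\lambda_y(U)=0$ for almost every $y$ such that $P_h(y)\notin U$ for all $h\notin N'$. There are countably many pairs $(U,N')$, and almost surely $x\in\supp\nu_x=\supp\lambda_{x|_{d-1}}$. We can therefore fix $x\in D_d$ such that every neighbourhood of $x$ contains $P_h(x|_{d-1})$ for infinitely many $h\notin N$. Such a point is a tree-shaped version of the Erd\H{o}s progressions of \cite{KMRR24,KMRR26}, and we finish as in those papers.

We choose distinct $b_1,b_2,\ldots\notin N$ so that
\begin{equation}\label{greedy}
T^{\psi(u)+\psi_{j+1}(b_{i_{j+1}})+\dots+\psi_d(b_{i_d})}\,x_{(\psi_1,\dots,\psi_j)}\in E
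\end{equation}
for all $\psi\in\Psi$, $0\leq j\leq d$ and $i_{j+1}>\dots>i_d$. For $j=d$ this says that $x\in D_d$. When $b_n$ is chosen, the finitely many new conditions have $i_{j+1}=n$. Since $E$ is open, each follows from the corresponding condition for $j+1$, provided that $P_{b_n}(x|_{d-1})$ is close enough to $x$.

The case $j=0$ of \eqref{greedy} reads $\psi(b_{i_1},b_{i_2}+u_2,\dots,b_{i_d}+u_d)\in A$. Replace $b_n$ by $b_n+u_2$, and $u_j$ by $u_j-u_2$ for $j\geq2$. Absorb $-\varphi(u_2)$ and the initial translation of $A$ into $t$. Since $N$ was chosen after $u_2$, the new sequence can be made to avoid any given set of upper Banach density zero.
\end{proof}

\end{document}
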